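\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PW}{PW}

\title[Order polynomials of posets of width two]
{Eulerian idempotents and order polynomials of posets of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}
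\keywords{Order polynomials, posets of width two, Eulerian idempotents,
Goldberg's formula}
\subjclass{05E05, 06A07, 52B20}

\begin{document}

\begin{abstract}
The coefficients of the order polynomial of a finite poset are values of the
Eulerian idempotents. We obtain an analogue of Goldberg's formula
for posets made of two chains, with relations going from the first chain to
the second. As a consequence, we disprove the conjecture of Ferroni, Morales
and Panova that order polynomials of posets of width two have nonnegative
coefficients. We give an explicit counterexample with $61$ elements. For every
large $n$, we also construct one with $n$ elements in which the coefficients
of $t^k$ are negative for all $1\le k\le\theta\log n$, where $\theta>0$ is a
constant. These posets have two cover relations between their chains, and we
show that one relation is never enough.
\end{abstract}

\maketitle

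\tableofcontents

\section{Introduction}

A quantity which depends polynomially on a number of copies still makes sense
when this number is no longer a positive integer. Two such quantities concern
us here. The first is the $t$-th power of a product of exponentials
$g=e^{a_1}e^{a_2}\cdots$ in noncommuting variables,
\begin{equation}\label{eq:gt}
g^t=\sum_w g_w(t)\,w .
\end{equation}
Its linear term in $t$ is the Hausdorff series, whose coefficients are given
by Goldberg's formula \cite{Gol,Reu}. The second is the order polynomial
\begin{equation}\label{eq:ck}
\Omega_P(t)=\sum_{k=1}^n c_k(P)\,t^k
\end{equation}
of a poset $P$ with $n$ elements, which counts the order preserving maps from
$P$ to $\{1,\dots,t\}$.

Both are images of one series, the $t$-th power $\sigma_1^t$ of the sum of the
noncommutative complete symmetric functions. The coefficients of this series
are the Eulerian idempotents. Lehner, Novelli and Thibon \cite{LNT} computed
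the polynomials $g_w(t)$ from this point of view, and explained in the same
way the cumulants of Hasebe and Lehner \cite{HL}. Their method is to keep the
number of copies as an indeterminate, if necessary with one indeterminate for
each block of variables, and to extract the linear term only at the end.
Table~\ref{tab:dict} shows the analogous quantities for posets.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cc}
\toprule
in $\Sym$ & exponentials, cumulants & posets & \\
\midrule
$\sigma_1^t$ & $g^t$ & $\Omega_P(t)$ & \eqref{eq:pairing}\\
$E^{[1]}$ & $\log g$ & $c_1(P)$ & \eqref{eq:pairing}\\
$E^{[k]}$ & $(\log g)^k/k!$ & $c_k(P)$ & \eqref{eq:exp}\\
$S^I(T;\A)$ & multivariate moments & maps into consecutive blocks
 & \eqref{eq:blocks}\\
\bottomrule
\end{tabular}
\medskip
\caption{Powers of $\sigma_1$ and order polynomials}
\label{tab:dict}
\end{table}

Goldberg coefficients take both signs, and so do the $c_k(P)$. For instance,
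one element placed below an antichain of four has order polynomial
$\sum_{m=1}^t m^4$, with linear coefficient $-1/30$. It is therefore
remarkable that Ferroni, Morales and Panova \cite{FMP} could prove that all
the $c_k(P)$ are nonnegative for the cell posets of skew shapes, for fences
and for circular fences. Their method was extended to marked posets by
Jochemko and Menon \cite{JM}. Kahane \cite{Kah} found a combinatorial
interpretation of the coefficients for fences; see also \cite{Til} for skew
shapes.

The same paper \cite[Conjecture~1.5(i)]{FMP} conjectures that
\begin{equation}\label{eq:conj}
c_k(P)\ge0\quad\text{for all $k$ and all posets $P$ of width two,}
\end{equation}
that is, posets whose largest antichains have two elements. It reports an
exhaustive verification when the maximal chains have length at most $5$. We
are not aware of an earlier proof or counterexample.

We shall see that \eqref{eq:conj} is false. Take two chains
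$x_1<\dots<x_{30}$ and $y_1<\dots<y_{31}$, and add the relations $x_1<y_{26}$
and $x_6<y_{31}$. The resulting poset has width two, and
\begin{equation}
c_1(P)=-\frac{4563}{6107790920}
\end{equation}
(Theorem~\ref{th:61}). The failure is not confined to the linear term. For
all large $n$, there is a poset of width two with $n$ elements such that
\begin{equation}
c_k(P)<0\qquad(1\le k\le\theta\log n),
\end{equation}
and whose order polynomial is negative on the interval $(0,\theta]$, where
$\theta>0$ does not depend on $n$ (Theorem~\ref{th:log}). These posets too
have only two cover relations between their chains. With at most one such
relation, \eqref{eq:conj} holds (Corollary~\ref{cor:one}).

The main tool is Theorem~\ref{th:goldberg}. The values of a map on one chain
cut $\{1,\dots,t\}$ into blocks, and the other chain then contributes a
multivariate moment in the sense of \cite[\S9]{LNT}. Averaging over the sizes
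of the blocks produces a $(t-1)$-th power, in which we may set $t=0$.
Counting maps with prescribed values on a subposet is the subject of
\cite{JS,JM}, and the averaging uses the classical description of P\'olya's
urn as a Dirichlet mixture of multinomial laws. All the calculations can be
checked by hand.

\section{Words, posets and order polynomials}

\subsection{Notation}
We write $[t]=\{1,\dots,t\}$, $(x)_m=x(x+1)\cdots(x+m-1)$ and
$H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$. The coefficient of
$\zz^\kk=z_0^{k_0}\cdots z_r^{k_r}$ in a series $F$ is denoted by
$[\zz^\kk]F$. A binomial coefficient $\binom xm$ is regarded as a polynomial
in $x$.

\subsection{Packed words}
A word in positive integers is \emph{packed} if its set of letters is $[m]$
for some $m=\max(u)$. Its \emph{evaluation} $\ev(u)$ is the composition
listing the multiplicities of $1,\dots,m$. Every word is obtained from a
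unique packed word by an increasing relabelling of the letters.

Let us number the elements of a nonempty poset $P$ from $1$ to $n$, so that
maps from $P$ to the positive integers become words of length $n$. A map $f$
is \emph{order preserving} if $x\le y$ implies $f(x)\le f(y)$. This property
depends only on the packed word of $f$. If $\PW(P)$ is the set of order
preserving packed words, then
\begin{equation}\label{eq:packed}
\Omega_P(t)=\sum_{u\in\PW(P)}\binom{t}{\max(u)}
\end{equation}
(see \cite[\S3.12]{EC1}). For example, if $1<2$ and $1<3$ are the only
relations, then $\PW(P)=\{111,112,121,122,123,132\}$ and
\[
\Omega_P(t)=t+3\binom t2+2\binom t3=\frac{t^3}3+\frac{t^2}2+\frac t6 .
\]

\subsection{Two chains}
By Dilworth's theorem, a poset of width at most two is the disjoint union of
two chains. We call \emph{cross relations} the cover relations between
elements of different chains. We shall only need posets in which they all
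have the same direction.

\begin{definition}
Let $a,b\ge1$ and $R=\{(i_1,j_1),\dots,(i_r,j_r)\}$, where
\[
1\le i_1<\dots<i_r\le a,\qquad 1\le j_1<\dots<j_r\le b .
\]
We denote by $P(a,b;R)$ the poset generated by the chains
$X=\{x_1<\dots<x_a\}$ and $Y=\{y_1<\dots<y_b\}$ and the relations
$x_{i_l}<y_{j_l}$, $1\le l\le r$. Its size is $n=a+b$.
\end{definition}

A map is order preserving on $P(a,b;R)$ if and only if it is nondecreasing on
each chain and satisfies $f(x_{i_l})\le f(y_{j_l})$ for all $l$. Unless
$R=\{(a,1)\}$, the elements $x_a$ and $y_1$ are incomparable, and the width is
exactly two. For example, $P(3,3;\{(1,2),(2,3)\})$ is the cell poset of the
skew shape $43/1$.

For $R=\emptyset$ we have
\begin{equation}\label{eq:empty}
\Omega_{P(a,b;\emptyset)}(t)=\binom{t+a-1}{a}\binom{t+b-1}{b}.
\end{equation}
This polynomial is divisible by $t^2$, so its linear coefficient is zero.

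\section{Review of the Eulerian idempotents}

\subsection{Basics}
The algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1} is
freely generated by elements $S_m$ of degree $m\ge1$. It has the basis
$S^I=S_{i_1}\cdots S_{i_\ell}$, indexed by compositions $I$, whose length is
denoted by $\ell(I)$. With $\sigma_1=1+S_1+S_2+\cdots$, the binomial expansion
gives
\begin{equation}\label{eq:sigmat}
\sigma_1^t=\sum_I\binom{t}{\ell(I)}S^I=\sum_{k\ge0}t^kE^{[k]},
\qquad E^{[k]}=\frac{(\log\sigma_1)^k}{k!}.
\end{equation}
The homogeneous components of the $E^{[k]}$ are the Eulerian idempotents.

A poset $P$ defines a linear form on $\Sym$ by
\[
\langle S^I,P\rangle=\#\{u\in\PW(P)\mid \ev(u)=I\}.
\]
In the language of \cite{LNT}, this is the pairing of $\Sym\subset\WQSym^*$
with the word quasi-symmetric function $\sum_{u\in\PW(P)}\mathbf M_u$.
Comparing \eqref{eq:packed} and \eqref{eq:sigmat}, we get
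\begin{equation}\label{eq:pairing}
\Omega_P(t)=\langle\sigma_1^t,P\rangle,\qquad
c_k(P)=\langle E^{[k]},P\rangle .
\end{equation}

\subsection{The linear coefficient}
The relation $E^{[k]}=(E^{[1]})^k/k!$ has the following known consequence
\cite{SWZ}, \cite[\S3]{FMP}.

\begin{proposition}
For $k\ge1$,
\begin{equation}\label{eq:exp}
c_k(P)=\frac1{k!}\sum\ \prod_{m=1}^k c_1(D_m\setminus D_{m-1}),
\end{equation}
where the sum runs over the chains of order ideals
$\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_k=P$.
\end{proposition}

\begin{proof}
Let $\zeta$ be the zeta matrix of the lattice of order ideals of $P$. For
ideals $D\subsetneq D'$ and a positive integer $t$, we have
$\zeta^t(D,D')=\Omega_{D'\setminus D}(t)$. Since $\zeta$ is unipotent, the
entries of $\zeta^t=\exp(t\log\zeta)$ are polynomials in $t$. The coefficient
of $t$ gives $(\log\zeta)(D,D')=c_1(D'\setminus D)$, and the coefficient of
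$t^k$ gives \eqref{eq:exp}.
\end{proof}

We shall also use the Beta integral which underlies Goldberg's formula. For
$0\le d\le n-1$, the polynomial $\binom{t+n-1-d}{n}$ is the product of the
factors $t-d,\dots,t+n-1-d$ divided by $n!$, so that
\begin{equation}\label{eq:beta}
[t]\binom{t+n-1-d}{n}=(-1)^d\,\frac{d!\,(n-1-d)!}{n!}
=\frac{(-1)^d}{n\binom{n-1}{d}} .
\end{equation}
For example, a chain with $n$ elements has $c_1=1/n$.

\subsection{One parameter for each block}
Let $S_m(t\A)$ be the component of degree $m$ of $\sigma_1^t$. For
$T=(t_0,\dots,t_r)$ and a sequence $\kk=(k_0,\dots,k_r)$ of nonnegative
integers, the multivariate moments of \cite[\S9]{LNT} are
\[
S^\kk(T;\A)=S_{k_0}(t_0\A)\cdots S_{k_r}(t_r\A).
\]
On a chain $X$ with $a$ elements, every $S^I$ of degree $a$ takes the value
$1$. Hence, if $k_0+\dots+k_r=a$,
\begin{equation}\label{eq:blocks}
\langle S^\kk(T;\A),X\rangle=\prod_{l=0}^r\binom{t_l+k_l-1}{k_l}
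=[\zz^\kk]\prod_{l=0}^r(1-z_l)^{-t_l}.
\end{equation}
Suppose that the $t_l$ are nonnegative integers, and cut a totally ordered set
into consecutive blocks of sizes $t_0,\dots,t_r$. Then \eqref{eq:blocks}
counts the nondecreasing maps from $X$ to this set which send exactly $k_l$
elements into the block of index $l$, for every $l$.

\section{A Goldberg formula for two chains}

\subsection{The general formula}
Let $P=P(a,b;R)$ with $r\ge1$. We attach one object to each chain.

For the chain $Y$, put $j_0=0$, $j_{r+1}=b+1$ and $J_l=j_{l+1}-j_l$ for
$0\le l\le r$. Let $\E$ be the expectation for the Dirichlet law with
parameters $J_0,\dots,J_r$ on the simplex $v_l\ge0$, $v_0+\dots+v_r=1$. Its
moments are
\begin{equation}\label{eq:dirichlet}
\E\bigl[v_0^{d_0}\cdots v_r^{d_r}\bigr]
=\frac{(J_0)_{d_0}\cdots(J_r)_{d_r}}{(b+1)_{d_0+\dots+d_r}} .
\end{equation}

For the chain $X$, let $K$ be the set of sequences $\kk=(k_0,\dots,k_r)$ of
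nonnegative integers such that
\[
k_0+\dots+k_r=a,\qquad k_0+\dots+k_{l-1}\ge i_l\quad(1\le l\le r).
\]
For $v$ in the simplex, set
\begin{equation}\label{eq:Q}
Q(t;v)=\sum_{\kk\in K}[\zz^\kk]\ \frac1{1-z_0}
\left(\sum_{l=0}^r\frac{v_l}{1-z_l}\right)^{t-1}.
\end{equation}
The series in parentheses equals $1+\sum_l v_lz_l/(1-z_l)$. By the binomial
expansion, $Q$ is thus a polynomial in $t$ and $v$, of degree at most $a$ in
$t$. It depends only on $a$ and $i_1,\dots,i_r$.

\begin{theorem}\label{th:goldberg}
The order polynomial of $P=P(a,b;R)$ is
\begin{equation}\label{eq:goldberg}
\Omega_P(t)=\binom{t+b-1}{b}\,\E\bigl[Q(t;v)\bigr].
\end{equation}
In particular,
\begin{equation}\label{eq:c1}
c_1(P)=\frac1b\,\E\bigl[Q(0;v)\bigr].
\end{equation}
\end{theorem}

\begin{proof}
Both sides of \eqref{eq:goldberg} are polynomials, so we may assume that $t$
is a positive integer. Put $N=t-1$. For an order preserving map $f:P\to[t]$,
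let $h_0=1$, $h_l=f(y_{j_l})$ for $1\le l\le r$, and $h_{r+1}=t$. The
differences $d_l=h_{l+1}-h_l$ are nonnegative integers with sum $N$. We count
the maps with given $d_0,\dots,d_r$.

The $J_l-1$ elements $y_j$ with $j_l<j<j_{l+1}$ take nondecreasing values in
$\{h_l,\dots,h_{l+1}\}$. By \eqref{eq:dirichlet}, the number of choices on $Y$
is therefore
\begin{equation}\label{eq:Y}
\prod_{l=0}^r\frac{(J_l)_{d_l}}{d_l!}
=\frac{(b+1)_N}{N!}\;
\E\left[\binom{N}{d_0,\dots,d_r}v_0^{d_0}\cdots v_r^{d_r}\right],
\end{equation}
and $(b+1)_N/N!=\binom{t+b-1}{b}$.

Next, cut $[t]$ just after each of $h_1,\dots,h_r$. This gives consecutive
blocks, possibly empty, of sizes $T=(d_0+1,d_1,\dots,d_r)$. The inequality
$f(x_{i_l})\le h_l$ holds if and only if at least $i_l$ elements of $X$ are
sent into the first $l$ blocks. By \eqref{eq:blocks}, the number of choices on
$X$ is
\begin{equation}\label{eq:X}
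\sum_{\kk\in K}\langle S^\kk(T;\A),X\rangle
=\sum_{\kk\in K}[\zz^\kk]\ \frac1{1-z_0}\prod_{l=0}^r(1-z_l)^{-d_l}.
\end{equation}

We multiply \eqref{eq:Y} by \eqref{eq:X} and sum over the $d_l$. The
multinomial theorem gives \eqref{eq:goldberg}. Finally,
$\binom{t+b-1}{b}=t/b+O(t^2)$, whence \eqref{eq:c1}.
\end{proof}

For example, $P(1,1;\{(1,1)\})$ is a chain with two elements. Here
$K=\{(1,0)\}$, $Q(t;v)=1+(t-1)v_0$ and $\E[v_0]=1/2$, and we recover
$\Omega_P(t)=t(t+1)/2$.

\subsection{One cross relation}

\begin{proposition}\label{prop:one}
For $P=P(a,b;\{(i,j)\})$, we have
\begin{equation}\label{eq:Qone}
Q(0;v)=\binom{a-1}{i-1}v_0^{a-i}v_1^{i}
\end{equation}
and
\begin{equation}\label{eq:c1one}
c_1(P)=\frac{\binom{a-1}{i-1}\binom{b-1}{j-1}}{n\binom{n-1}{b-j+i}} .
\end{equation}
\end{proposition}

\begin{proof}
Since $v_0+v_1=1$, the series in \eqref{eq:Q} at $t=0$ is
\[
\frac{1-z_1}{1-v_1z_0-v_0z_1}.
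\]
The sum of its coefficients of $z_0^kz_1^{a-k}$ over $k\ge i$ is
\[
\sum_{k=i}^{a}\binom ak v_1^kv_0^{a-k}
-\sum_{k=i}^{a-1}\binom{a-1}{k}v_1^kv_0^{a-1-k}.
\]
Consider $a$ independent trials with success probability $v_1$. This
difference is the probability of at least $i$ successes in all, but not among
the first $a-1$ trials. In other words, the $i$-th success occurs at the last
trial, which gives \eqref{eq:Qone}. By \eqref{eq:c1} and \eqref{eq:dirichlet},
\begin{align*}
c_1(P)&=\frac1b\binom{a-1}{i-1}\frac{(j)_{a-i}\,(b+1-j)_i}{(b+1)_a}\\
&=\binom{a-1}{i-1}\binom{b-1}{j-1}\frac{(a-i+j-1)!\,(b-j+i)!}{n!},
\end{align*}
and this is \eqref{eq:c1one}.
\end{proof}

\begin{corollary}\label{cor:one}
If $P$ is the disjoint union of two chains with at most one cross relation,
then $c_k(P)\ge0$ for all $k$.
\end{corollary}

\begin{proof}
A difference $D'\setminus D$ of two order ideals is convex, so its cover
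relations are cover relations of $P$. It is therefore a chain, or a union of
two nonempty chains with no cross relation, or a union of two chains with one
cross relation. Its linear coefficient is nonnegative by \eqref{eq:beta},
\eqref{eq:empty} or \eqref{eq:c1one} respectively. We conclude by
\eqref{eq:exp}.
\end{proof}

\section{A counterexample}

\subsection{A closed formula}
We now take two cross relations, one starting at the bottom of $X$ and the
other ending at the top of $Y$.

\begin{proposition}\label{prop:hook}
Let $1\le p\le a-1$, $1\le q\le b-1$, and
\[
P=P\bigl(a,b;\{(1,b-q),(p+1,b)\}\bigr).
\]
Then
\begin{equation}\label{eq:hook}
n(n-1)\,c_1(P)
=(p+1)\frac{\binom{a-1}{p}}{\binom{n-2}{p}}
+(q+1)\frac{\binom{b-1}{q}}{\binom{n-2}{q}}
-\sum_{k=0}^{\min(p,q)}(-1)^k(k+1)
\frac{\binom pk\binom qk}{\binom{n-2}{k}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $P'=P(a,b;\{(p+1,b)\})$ and $P''=P(a,b;\{(1,b-q)\})$. Let $V(t)$ be the
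number of maps $f$ to $[t]$ which are nondecreasing on each chain and violate
both cross relations:
\[
f(y_{b-q})<f(x_1),\qquad f(y_b)<f(x_{p+1}).
\]
By inclusion and exclusion,
\begin{equation}\label{eq:incl}
\Omega_P=\Omega_{P'}+\Omega_{P''}-\Omega_{P(a,b;\emptyset)}+V .
\end{equation}
We shall use the identity
\begin{equation}\label{eq:absorb}
\binom{n-1}{m+1}=\frac{n-1}{m+1}\binom{n-2}{m}.
\end{equation}
Together with \eqref{eq:c1one}, it shows that $P'$ and $P''$ contribute the
first two terms of \eqref{eq:hook}. The poset $P(a,b;\emptyset)$ contributes
nothing, by \eqref{eq:empty}.

To compute $V$, put $h=f(y_{b-q})$ and $h+d=f(x_{p+1})$, so that $d\ge1$. The
values on $x_1,\dots,x_p$ form an arbitrary nondecreasing sequence in
$\{h+1,\dots,h+d\}$. The values on $y_{b-q+1},\dots,y_b$ form an arbitrary
nondecreasing sequence in $\{h,\dots,h+d-1\}$. This gives
$\binom{d+p-1}{p}\binom{d+q-1}{q}$ choices. The remaining data, including $h$,
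are encoded by
\[
f(y_1)\le\dots\le f(y_{b-q})\le f(x_{p+2})-d\le\dots\le f(x_a)-d .
\]
This is an arbitrary nondecreasing sequence of length $n-p-q-1\ge1$ in
$[t-d]$. Hence
\[
\sum_{t\ge1}V(t)z^t=\frac{z}{(1-z)^{n-p-q}}
\sum_{d\ge1}\binom{d+p-1}{p}\binom{d+q-1}{q}z^d .
\]
Euler's transformation of the hypergeometric series reads
\[
\sum_{d\ge0}\binom{d+p}{p}\binom{d+q}{q}z^d
=\frac1{(1-z)^{p+q+1}}\sum_k\binom pk\binom qk z^k .
\]
The generating series of $V$ is thus
$(1-z)^{-n-1}\sum_k\binom pk\binom qk z^{k+2}$. As $k+2\le n$ in every nonzero
term, we obtain for all $t\ge1$
\[
V(t)=\sum_k\binom pk\binom qk\binom{t+n-2-k}{n}.
\]
By \eqref{eq:beta} with $d=k+1$ and by \eqref{eq:absorb}, the linear
coefficient of this polynomial contributes the last sum of \eqref{eq:hook},
with its minus sign.
\end{proof}

For example, $a=b=3$ and $p=q=1$ give
\[
30\,c_1(P)=1+1-\left(1-\tfrac12\right)=\tfrac32 .
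\]
Thus $c_1(P)=1/20$, in agreement with the value given in \cite[\S4]{FMP} for
the skew shape $43/1$.

\subsection{The sign}
If $p$ and $q$ are fixed and $n\to\infty$ with $a/n\to\alpha$, then
\eqref{eq:hook} gives
\begin{equation}\label{eq:limit}
n^2c_1(P)\longrightarrow(p+1)\alpha^p+(q+1)(1-\alpha)^q-1 .
\end{equation}
For $0<\alpha<1$, the positive contribution of each single relation decays
exponentially with $p$ or $q$, while their interaction always contributes
$-1$. For $p=q=4$ and $\alpha=1/2$, the limit is already $-3/8$. Here is an
explicit instance.

\begin{theorem}\label{th:61}
The poset $P=P\bigl(30,31;\{(1,26),(6,31)\}\bigr)$ has $61$ elements and width
two, and
\[
c_1(P)=-\frac{4563}{6107790920}.
\]
In particular, the conjecture \eqref{eq:conj} is false.
\end{theorem}

\begin{proof}
We apply \eqref{eq:hook} with $p=q=5$ and $n=61$, and multiply it by
$\binom{59}{5}=5006386$. The first two terms give
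\[
6\binom{29}{5}+6\binom{30}{5}=6\,(118755+142506)=1567566 .
\]
The factors in the last sum are as follows.
\[
\begin{array}{c|rrrrrr}
\toprule
k&0&1&2&3&4&5\\
\midrule
(k+1)\binom5k^2&1&50&300&400&125&6\\[3pt]
\binom{59}{5}\big/\binom{59}{k}&5006386&84854&2926&154&11&1\\
\bottomrule
\end{array}
\]
This sum therefore gives
\[
5006386-4242700+877800-61600+1375-6=1581255 .
\]
We conclude that
\[
61\cdot60\cdot5006386\cdot c_1(P)=1567566-1581255=-13689 .\qedhere
\]
\end{proof}

\section{Logarithmically many negative coefficients}

To control more coefficients, we keep the chain $X$ fixed and let $Y$ grow.
The Dirichlet law in \eqref{eq:goldberg} then concentrates at a point $v$ of
our choice, and it will be enough to know the sign of $Q(0;v)$.

\subsection{A negative value of $Q$}

\begin{proposition}\label{prop:Q12}
Let $a\ge3$, $r=2$ and $(i_1,i_2)=(1,2)$. With $w=v_0+v_1$,
\begin{multline}\label{eq:Q12}
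Q(0;v)=v_0^{a-1}(v_1+v_2)\\
+v_2w^{a-3}\bigl(-w^2+2v_1w+(a-1)v_2w-(a-2)v_1v_2\bigr).
\end{multline}
\end{proposition}

\begin{proof}
We have to sum the coefficients of degree $a$ of
\[
F=\frac1{1-z_0}
\left(\frac{v_0}{1-z_0}+\frac{v_1}{1-z_1}+\frac{v_2}{1-z_2}\right)^{-1}
\]
under the two conditions $k_0\ge1$ and $k_0+k_1\ge2$. As in \eqref{eq:incl},
we use inclusion and exclusion.

If only $k_0\ge1$ is imposed, we may set $z_2=z_1$. By \eqref{eq:Qone} at the
point $(v_0,v_1+v_2)$, the sum is $v_0^{a-1}(v_1+v_2)$.

If only $k_0+k_1\ge2$ is imposed, we may set $z_1=z_0$. By \eqref{eq:Qone} at
the point $(w,v_2)$, the sum is $(a-1)w^{a-2}v_2^2$.

If nothing is imposed, we may set $z_0=z_1=z_2$. Then $F=1$, and the sum is
$0$.

Finally, both conditions fail if and only if $k_0=0$ and $k_1\le1$. At $z_0=0$,
\[
F=G-v_1G^2z_1+O(z_1^2),\qquad
G=\left(w+\frac{v_2}{1-z_2}\right)^{-1}=1-\frac{v_2z_2}{1-wz_2}.
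\]
These terms therefore contribute
\[
[z_2^a]G-v_1[z_2^{a-1}]G^2
=-v_2w^{a-1}+2v_1v_2w^{a-2}-(a-2)v_1v_2^2w^{a-3}.
\]
Adding the contributions gives \eqref{eq:Q12}.
\end{proof}

For example, let $a=b=3$ and $(j_1,j_2)=(2,3)$, so that
$(J_0,J_1,J_2)=(2,1,1)$. By \eqref{eq:dirichlet}, the five terms of
\eqref{eq:Q12} have total expectation $(12-12+8+12-2)/120=3/20$. Formula
\eqref{eq:c1} gives $1/20$ once more for the shape $43/1$.

Now take
\begin{equation}\label{eq:vstar}
a=14,\qquad v^*=\tfrac1{55}\,(36,18,1).
\end{equation}
The right-hand side of \eqref{eq:Q12} is homogeneous of degree $a$, so
\begin{align}
55^{14}\,Q(0;v^*)
&=19\cdot36^{13}+54^{11}\,(-2916+1944+702-216)\notag\\
&=9\cdot54^{12}\left(76\left(\tfrac23\right)^{12}-1\right)<0,
\label{eq:neg}
\end{align}
because $76\cdot2^{12}=311296<531441=3^{12}$.

\subsection{The coefficients}
For large $n$, put $b=n-14$ and
\begin{equation}
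P_n=P\Bigl(14,b;\bigl\{(1,\lfloor36b/55\rfloor),\
(2,\lfloor54b/55\rfloor)\bigr\}\Bigr).
\end{equation}
This poset has $n$ elements, width two and two cross relations.

\begin{theorem}\label{th:log}
There is a constant $\theta>0$ such that, for all sufficiently large $n$,
\[
c_k(P_n)<0\quad\text{for }1\le k\le\theta\log n,
\qquad
\Omega_{P_n}(t)<0\quad\text{for }0<t\le\theta .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:goldberg},
\begin{equation}\label{eq:factor}
\Omega_{P_n}(t)=\binom{t+b-1}{b}\sum_{m=0}^{14}q_m(n)\,t^m,
\qquad q_m(n)=\E\bigl[[t^m]Q(t;v)\bigr],
\end{equation}
where the polynomial $Q$ does not depend on $n$. As $n\to\infty$, we have
$J_l/(b+1)\to v_l^*$. By \eqref{eq:dirichlet}, the expectation of each
monomial in $v$ tends to its value at $v^*$. Hence $q_m(n)$ tends to
$[t^m]Q(t;v^*)$. The limit of $q_0(n)$ is negative by \eqref{eq:neg}. We can
therefore fix $\rho\in(0,1)$ such that, for all large $n$,
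\begin{equation}\label{eq:rho}
q_0(n)+\sum_{m=1}^{14}|q_m(n)|\,\rho^m<0 .
\end{equation}
It follows from \eqref{eq:factor} that $\Omega_{P_n}(t)<0$ for $0<t\le\rho$.
We set $\theta=\rho/3$.

It remains to bound the coefficients. Let $e_m$ be the $m$-th elementary
symmetric function of the numbers $1,\frac12,\dots,\frac1{b-1}$, with $e_m=0$
for $m<0$. Then
\[
\binom{t+b-1}{b}=\frac tb\prod_{s=1}^{b-1}\left(1+\frac ts\right)
=\frac1b\sum_{m\ge0}e_m\,t^{m+1},
\]
so that
\begin{equation}\label{eq:conv}
b\,c_k(P_n)=\sum_{m=0}^{14}q_m(n)\,e_{k-1-m}.
\end{equation}
For $1\le m\le b-1$, summing over the subsets $S$ of $[b-1]$ with $m-1$
elements, we have
\[
m\,e_m=\sum_S\ \prod_{s\in S}\frac1s\ \sum_{s\in[b-1]\setminus S}\frac1s
\ \ge\ e_{m-1}\,(H_{b-1}-H_{m-1}).
\]
Let $1\le m\le k\le\theta\log n$. Since $H_{b-1}\ge\log b$ and
$H_k=O(\log\log n)$, we have for large $n$
\[
H_{b-1}-H_{m-1}\ge\tfrac13\log n\ge\frac m\rho .
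\]
Thus $e_{m-1}\le\rho\,e_m$ for $1\le m\le k$, and consequently
$e_{k-1-m}\le\rho^me_{k-1}$ for all $m\ge0$. Inserting this in
\eqref{eq:conv}, we find
\[
b\,c_k(P_n)\le e_{k-1}\left(q_0(n)+\sum_{m=1}^{14}|q_m(n)|\,\rho^m\right).
\]
As $e_{k-1}>0$, this is negative by \eqref{eq:rho}.
\end{proof}

\section{Miscellaneous remarks}

The poset of Theorem~\ref{th:61} is close to a skew shape. Adding the four
relations $x_i<y_{25+i}$, $2\le i\le5$, turns it into the cell poset of a skew
shape with two rows, whose coefficients are nonnegative by \cite{FMP}. We do
not know the size of the smallest counterexample to \eqref{eq:conj}.

For fences, Kahane \cite{Kah} writes $n!\,\Omega_P(t)$ as the generating
polynomial of a statistic on the labellings of $P$. Our results show that no
such statistic can exist for all posets of width two.

For $r=2$ and $v_0=v_1=v_2$, the denominator of the series $F$ in
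Proposition~\ref{prop:Q12} is the second elementary symmetric function of
$1-z_0$, $1-z_1$, $1-z_2$. Szeg\H{o} \cite{Sze} proved that the reciprocal of
this polynomial has positive Taylor coefficients. The signs in our problem
come from the numerator $(1-z_1)(1-z_2)$.

Since $\Omega_P(1)=1$, Theorem~\ref{th:log} shows that $\Omega_{P_n}$ has a
real zero in $(\theta,1)$. It also shows that \eqref{eq:conj} cannot be
repaired by a small shift, because $\Omega_{P_n}(t+\varepsilon)$ has a negative
constant term for $0<\varepsilon\le\theta$. The shift by $1$ gives the Ehrhart
polynomial of the order polytope \cite{Sta}. We do not decide whether this
polynomial has nonnegative coefficients for all posets of width two, nor do we
address the parts of \cite[Conjecture~1.5]{FMP} on cylindric and shifted
shapes.

\end{document}
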